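# The decay of Tian–Yau potentials: a short proof of the sharp rate, and the failure of power decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Santoro [S] asserts that the Tian–Yau potential differs from an explicit potential by $O(\|S\|^\varepsilon)$, for any $\varepsilon>0$. We show that this is false in every dimension $n\ge2$, and that it fails for the Ricci-flat metric on every del Pezzo surface minus a smooth anticanonical curve. It therefore has no proof as stated. We give a short proof of the correct statement, with the sharp rate and the leading term. We also show that all the estimates claimed in [S] hold, for every $\varepsilon$, once the explicit potential is replaced by a finite sum of globally determined Fourier modes.

## 1. Statements

### Setting

Let $X$ be a compact Kähler orbifold of dimension $n\geq2$. Let $D=\{S=0\}$ be an ample divisor that contains $\operatorname{Sing}X$ and is smooth in the uniformizing charts. Put $M=X\setminus D$ and $dd^c=i\partial\bar\partial$. Fix a smooth closed real $(1,1)$-form $\Omega\in2\pi c_1(-K_X-D)$.

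By Yau's theorem, $\mathcal O(D)$ has a Hermitian metric whose curvature restricts to a Kähler form $\omega_D$ with $\operatorname{Ric}\omega_D=\Omega|_D$. Near $D$ put
$$t=-\log\|S\|^2,\qquad s=\sqrt{2t/n},\qquad F(t)=\frac{(nt)^{1+1/n}}{n+1}.$$
Let $dV$ be the volume form on $M$ with Ricci form $\Omega$ such that $\|S\|^2dV$ is smooth and positive on $X$, scaled so that $dV/(dd^cF)^n\to1$ at $D$. Call a tensor *negligible* if, for some $\delta>0$, it and all its covariant derivatives with respect to $dd^cF$ are $O(\|S\|^\delta)$.

A *background* is a Kähler form $\omega=dd^c\Phi_0$ on $M$ such that $\Phi_0-F(t+c)$ is negligible for some constant $c$, and
$$\int_M(dV-\omega^n)=0. \tag{1}$$
By Stokes' theorem this integral depends only on $c$, and is affine in $c$ with nonzero slope. So (1) just determines $c$, and we scale $\|\cdot\|$ to make $c=0$. Backgrounds exist: glue $F(t)$ to $-\log\|S\|'^2+C$ by a regularized maximum, where $\|\cdot\|'$ has positive curvature and $C$ is large.

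Like [S], we start from the following existence theorem, which asserts no decay.

**Theorem (Tian–Yau [TY]).** For a background $\omega$, the equation
$$(\omega+dd^cu)^n=dV \tag{2}$$
has a bounded smooth solution with $C^{-1}\omega\le\omega+dd^cu\le C\omega$.

By the maximum principle, (2) has at most one solution that tends to $0$ at $D$. A change of background changes this solution by a negligible function. Hence **whether $u$ decays like some power of $\|S\|$ does not depend on the background.**

### The claim, and previous results

The explicit metrics $g_\varepsilon$ of [S, Theorem 1.1] have potentials $F(t+\phi)-C\|S\|'^{\varepsilon}$. Here $\phi$ is a constant plus finitely many smooth functions vanishing on $D$, each multiplied by a power of a logarithm. The constant is chosen in [S, Lemma 5.1] so that (1) holds. Thus these metrics are backgrounds.

The main theorem, [S, Theorem 1.2], claims that for them (2) has a solution with
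$$u=O(\|S\|^\varepsilon),\qquad |\nabla^ju|=O\big(\|S\|^\varepsilon\rho^{-\frac{j+2}{n+1}}\big), \tag{3}$$
where $\rho$ is the distance from a fixed point.

The other results I know are much weaker, and are stated for $\Omega=0$. Koehler and Kühnel [KK] proved $|dd^cu|=O(t^{-1/(6n)})$. The best is due to Hein [H, Proposition 2.9] (see [HSVZ1, §3]): $u$ and its derivatives are $O(e^{-\delta s})$ for some unspecified $\delta>0$.

### What is new

Let $\mu^2<\mu_2^2$ be the two smallest distinct positive eigenvalues of the Laplace–Beltrami operator of $(D,\omega_D)$. Let $E$ be the eigenspace of $\mu^2$. With $K_{1/n}$ the modified Bessel function, put
$$k(s)=s^{1/n}K_{1/n}(\mu s)\asymp s^{\frac1n-\frac12}e^{-\mu s}.$$
We use the tubular neighbourhood of §2 to pull back functions from $D$ and to expand functions in Fourier series on the circles around $D$.

**Theorem A (the corrected main theorem).** Let $u$ be the Tian–Yau solution for any background. After subtracting a constant from $u$, there is $\varphi\in E$ such that, for all $\gamma<\min(2\mu,\mu_2)$ and $j\ge0$,
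$$|\nabla^j(u-k(s)\varphi)|=O\big(\rho^{-\frac j{n+1}}e^{-\gamma s}\big).$$
In particular, $|\nabla^ju|=O\big(\rho^{-j/(n+1)}k(s)\big)$.

Since $\|S\|=e^{-ns^2/4}$, the function $k$ decays more slowly than every power of $\|S\|$.

**Theorem B (the claim (3) is false).**

(i) For every $(X,D,\Omega)$ and every $\varphi\in E$, there is $h\in C_c^\infty(M)$ such that the solution for $\Omega+dd^ch$ has leading coefficient $\varphi$. So Theorem A is sharp. If $\varphi\neq0$, then (3) fails for every background and every $\varepsilon>0$.

(ii) Let $X$ be any smooth del Pezzo surface, $D$ any smooth anticanonical curve, and $\Omega=0$. Then there is $N$ such that neither $u$ nor $|dd^cu|$ is $O(e^{-Ns})$, for any background. So (3) and [S, Corollary 1.1] fail for every $\varepsilon>0$.

**Theorem C (what survives for every $\varepsilon$).** Take a background with $\Phi_0=F(t)$ near $D$, and let $u=\sum_{\nu\in\mathbb Z}u_\nu$ be the Fourier expansion of the decaying solution. Then $\sum_{|\nu|>m}u_\nu$ and all its derivatives are $O(\|S\|^\beta)$ for every $\beta<m+1$.

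Consequently, for every $\varepsilon>0$ there is a complete Kähler metric on $M$, with potential $F(t)+\sum_{|\nu|\le\varepsilon}u_\nu$ near $D$, for which all the estimates of [S, Theorems 1.1 and 1.2] hold.

The metrics of Theorem C are not explicit, and Theorem B shows that no background can replace them in general. I do not decide whether power decay can occur when $\Omega=0$ and $n\ge3$.

The proof of Theorem A (§3) uses interior elliptic estimates, Stokes' theorem and a maximum principle in one variable. It needs no approximate solutions, perturbed equations or weighted Sobolev inequalities.

**The error in [S].** The proof of [S, Proposition 5.1] uses the barrier $\operatorname{Re}(S^{m+2}\bar S^{-1}\theta)$ and asserts that it can be made positive near $D$. But this function changes sign on small circles around any point of $D$ where the section $\theta$ is nonzero.

**Credit.** Separation of variables on the Calabi model is developed in [HSVZ1, SZ]. Fu, Hein and Jiang [FHJ] proved an analogous sharp rate for complex hyperbolic cusps. Step 3 of §3 is a standard decay iteration. Tubular neighbourhoods fibred by holomorphic discs are used in [BG]. The elliptic fibration in §5 is known [CJL1, CJL2, HSVZ2], though we construct it directly. The Wronskian used there is the Yukawa coupling of mirror symmetry.

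## 2. The end of $M$

### A tubular neighbourhood

Take holomorphic charts $f_i$, in which the local groups act linearly, and a subordinate partition of unity $\chi_i$. For $y\in D$, the map
$$\sum_i\chi_i(y)\,(df_i|_y)^{-1}\big(f_i-f_i(y)\big)$$
is a holomorphic chart at $y$ with values in $T_yX$. Restrict the inverses of these charts to the Hermitian normal lines. This identifies a disc bundle in $\mathcal O(D)|_D$ with a neighbourhood of $D$, holomorphically on each disc.

In local coordinates $(z,w)$ with $S=w$, the identification is $(z,w)\mapsto(z+wA,\,we^{wB})$ with $A,B$ smooth. Therefore:

$(*)$ In the coframe formed by $dz$, $dw/w$ and their conjugates, the complex structures of $X$ and of the line bundle differ by smooth coefficients that vanish on $D$.

After changing $t$ by a smooth function vanishing on $D$, we may assume that $\|S\|$ is the fibre norm. The end of $M$ is then $(R_0,\infty)_s\times Y$, where $Y$ is the unit circle bundle. It is connected because $D$ is ample and $n\ge2$.

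### The model

On the line bundle put $\theta=d^ct$, so that $d\theta=\omega_D$. The Calabi form is $\omega_0=dd^cF=F'\omega_D+F''dt\wedge\theta$. Its metric is $(nt)^{1/n}\hat g$, where
$$\hat g=ds^2+g_D+\Big(\frac2{ns}\Big)^2\theta^2 .$$
In particular $\rho\asymp s^{(n+1)/n}$. Both $\omega-\omega_0$ and $dV-\omega_0^n$ are negligible.

The Laplacian of $\omega_0$, multiplied by $(nt)^{1/n}$, is
$$\mathcal L=\mathcal D-A_s,\qquad \mathcal D=\partial_s^2+\frac as\partial_s,\quad a=1-\frac2n,\qquad A_s=-\Delta_H-\frac{n^2s^2}4\partial_\theta^2,$$
where $\Delta_H\le0$ is the horizontal Laplacian of $Y$. On circle-invariant functions $A_s=-\Delta_D$. On the $\nu$-th Fourier mode $A_s\ge\nu^2n^2s^2/4$. So for large $s$:

- $A_s\ge\mu^2$ on functions of mean zero;
- $A_s\ge\mu_2^2$ on functions orthogonal to $\mathbb R\oplus E$.

Write $\bar v(s)$ and $\|v\|_s$ for the mean and the $L^2$ norm of $v(s,\cdot)$, using the probability measure on $Y$ proportional to $\theta\wedge\omega_D^{n-1}$.

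### Charts

Around a point with $s=s_0$, use the holomorphic coordinates $(z,s_0^{-1}\log w)$ of $X$ on a ball $B$ of small fixed radius. These unwrap the short circle, as in [TY]. On $B$, the metric $\hat g$ is uniformly equivalent to the Euclidean one, $|s-s_0|\le1$, and $\hat g$ and $s$ have uniformly bounded derivatives. The chart has multiplicity $O(s_0)$ and the circle has length $\asymp1/s_0$. Hence
$$\|v\|_{L^2(B)}^2\le C\int_{s_0-1}^{s_0+1}\|v\|_s^2\,ds. \tag{4}$$
Write $v=O_\infty(b)$ if $v$ and each of its derivatives in these charts is $O(b)$. For a function $v$, this implies $|\nabla^jv|_\omega=O(s^{-j/n}b)=O(\rho^{-j/(n+1)}b)$.

Equation (2) is equivalent to
$$\mathcal Lu=\mathcal N(u),\qquad\mathcal N(v):=\mathcal Lv-2(nt)^{1/n}\,\frac{(\omega+dd^cv)^n-dV}{\omega_0^n}. \tag{5}$$
In the charts, $\mathcal N(v)$ is a polynomial in the first and second derivatives of $v$. Its constant and linear coefficients are negligible. Its other coefficients are $O_\infty(s^{-2/n})$.

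### Two facts in one variable

**Lemma 1.** Let $v$ be bounded and $C^2$ on $\{s\ge R\}$, with $\langle A_sv,v\rangle\ge q(s)\|v\|_s^2$ and $q>0$. Suppose that $b(s)\ge0$ satisfies
$$b(R)\ge\|v\|_R,\qquad (q-\mathcal D)b\ge\|\mathcal Lv\|_s.$$
Then $\|v\|_s\le b(s)$. The same holds on a finite interval if the inequality holds at both ends.

*Proof.* Where $\|v\|>0$, Cauchy–Schwarz gives
$$\|v\|\,\mathcal D\|v\|\ge\langle\mathcal Dv,v\rangle\ge q\|v\|^2-\|v\|\,\|\mathcal Lv\|.$$
So $y=\|v\|-b$ satisfies $\mathcal Dy\ge qy>0$ wherever $y>0$. Since $\mathcal Ds^{2/n}=0$, the function $y-\eta s^{2/n}$ has no positive maximum for any $\eta>0$. Let $\eta\to0$. ∎

**Lemma 2.** Let $\lambda\in\{0,\mu^2\}$ and $h(s)=O(e^{-\gamma s})$ with $\gamma>\mu$. Then $(\mathcal D-\lambda)y=h$ has a solution $y=O(e^{-\gamma s})$ depending linearly and boundedly on $h$. For $\lambda=\mu^2$, every bounded solution differs from it by a multiple of $k$.

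*Proof.* For $\lambda=0$, integrate $(s^ay')'=s^ah$ twice from infinity. For $\lambda=\mu^2$, the homogeneous solutions are $k\asymp s^{-a/2}e^{-\mu s}$ and $s^{1/n}I_{1/n}(\mu s)\asymp s^{-a/2}e^{\mu s}$. Their Wronskian is a constant times $s^{-a}$. Use variation of constants, taking both integrals from infinity. ∎

## 3. Proof of Theorem A

Put $\omega_u=\omega+dd^cu$ and $\Upsilon=\sum_{i=0}^{n-1}\omega_u^i\wedge\omega^{n-1-i}$. Then (2) reads
$$dd^cu\wedge\Upsilon=dV-\omega^n. \tag{6}$$
We prove decay of
$$H(R)=e^{-\mu R}+\sup_{s\ge R}\big(\|u-\bar u\|_s+|\bar u'(s)|\big).$$

**Step 1: $H$ controls all derivatives.** We use the interior Evans–Krylov and Schauder estimates (see [W]) in the following form. Suppose that a smooth function on a ball is bounded, that its complex Hessian is bounded and uniformly positive, and that the logarithm of the Hessian determinant has bounded derivatives of all orders. Then all derivatives of the function are bounded on a smaller ball, in terms of these bounds.

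In each chart, apply this to $s_0^{-2/n}u$ plus a uniformly bounded local potential of $s_0^{-2/n}\omega$. It follows that (6), after scaling, is a uniformly elliptic linear equation for $u$, with $O_\infty(1)$ coefficients and negligible right side.

Interior estimates give $u=O_\infty(1)$, so $H$ is bounded. Applied to $u-\bar u(s_0)$ and combined with (4), they give
$$du=O_\infty\big(H(s-1)\big). \tag{7}$$

**Step 2: $\mathcal Lu$ and $\bar u'$ are quadratically small.** We claim that
$$|\mathcal Lu|+|\bar u'|\le CR^{-2/n}H(R)^2\qquad\text{for }s\ge R+1. \tag{8}$$
For $\mathcal Lu$ this follows from (5) and (7).

For $\bar u'$, Stokes' theorem, (6) and (1) show that the flux
$$\int_{\{s=r\}}d^cu\wedge\Upsilon=-\int_{\{s\ge r\}}(dV-\omega^n)$$
is negligible. If $\Upsilon$ is replaced by $n\omega_0^{n-1}$, the left side becomes a nonzero constant times $r^a\bar u'(r)$, up to a negligible error. The other terms in $\Upsilon$ are negligible or contain a factor $dd^cu$. The level set has $\hat g$-volume $\asymp1/r$, so for $r\ge R+1$ they contribute
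$$O\big(r^{-1}\,r^{2(n-2)/n}H(R)^2\big)=O\big(r^{a-2/n}H(R)^2\big).$$
This proves (8).

**Step 3: exponential decay.** Apply Lemma 1 to $u-\bar u$ on $\{s\ge R+1\}$, with $q=\mu^2$ and
$$b=H(R)e^{-\mu(s-R-1)}+C\mu^{-2}R^{-2/n}H(R)^2.$$
This is allowed by (8), since $a\ge0$. Using (8) for $\bar u'$ and the boundedness of $H$, we get
$$H(R+\ell)\le\big(2e^{-\mu(\ell-1)}+CR^{-2/n}\big)H(R)\qquad(\ell\ge1).$$
Given $\beta<\mu$, fix $\ell$ so large that the bracket is at most $e^{-\beta\ell}$ for all large $R$. Iteration gives $H(R)=O(e^{-\beta R})$.

**Step 4: the leading term.** Fix $\mu<\gamma<\min(2\mu,\mu_2)$. Step 3 with $\beta=\gamma/2$, together with (5), (7) and (8), gives
$$\mathcal Lu=O_\infty(e^{-\gamma s}),\qquad\bar u'=O(e^{-\gamma s}).$$
Write $u=\bar u+u_E+u_\perp$, with $u_E(s)\in E$ and $u_\perp(s)$ orthogonal to $\mathbb R\oplus E$. The operator $\mathcal L$ preserves this splitting.

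- After subtracting a constant, $\bar u=O(e^{-\gamma s})$.
- By Lemma 2, $u_E=k\varphi+O(e^{-\gamma s})$ for some $\varphi\in E$.
- By Lemma 1 with $q=\mu_2^2$ and $b=Ce^{-\gamma s}$, we have $\|u_\perp\|_s=O(e^{-\gamma s})$.

Since $\mathcal L(k\varphi)=0$, interior estimates and (4) give $u-k\varphi=O_\infty(e^{-\gamma s})$. ∎

## 4. Proof of Theorem B(i)

We solve (2) near infinity with the prescribed leading term, and then cut off.

Fix $\mu<\gamma<\min(2\mu,\mu_2)$ and a large $R_0$. Let $C^{j,1/2}_\gamma$ be the Banach space of functions whose $C^{j,1/2}$ norms in the charts are $O(e^{-\gamma s})$. We first construct a bounded right inverse of $\mathcal L$,
$$G:C^{0,1/2}_\gamma(\{s\ge R_0\})\to C^{2,1/2}_\gamma(\{s\ge R_0+1\}).$$
On the components in $\mathbb R\oplus E$, use Lemma 2. On the orthogonal component, solve the Dirichlet problem on $[R_0,R]\times Y$ with zero boundary values. By uniqueness, the solution is again orthogonal to $\mathbb R\oplus E$. Lemma 1 bounds its slice norms by $Ce^{-\gamma s}$ times the norm of the data, uniformly in $R$. Let $R\to\infty$, using (4) and Schauder estimates. The limit is unique by Lemma 1, so it depends linearly on the data.

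Let $\chi_R=\chi(s-R)$ be a cutoff that vanishes for $s\le R$ and equals $1$ for $s\ge R+1$. On the closed unit ball of $C_\gamma^{2,1/2}$ consider the map
$$r\mapsto G\big(\chi_R\,\mathcal N(k\varphi+r)\big).$$
By the structure of $\mathcal N$, its values have norm $O(e^{-(2\mu-\gamma)R})$, and its Lipschitz constant is $O(e^{-\mu R})$. For large $R$ it therefore has a fixed point $r$. Then $v=k\varphi+r$ solves (2) for $s>R+1$, and is smooth there by elliptic regularity.

Take $R'\gg R$ and put $u=\chi_{R'}v$. Then $\omega+dd^cu$ is Kähler on $M$. Its volume form is $dV'=e^{-h}dV$ with $h\in C_c^\infty(M)$, so its Ricci form is $\Omega'=\Omega+dd^ch$.

Since $\Omega'=\Omega$ near $D$, the metric $\omega_D$ is unchanged. Stokes' theorem gives $\int_M(dV'-\omega^n)=0$. So $\omega$ is also a background for $\Omega'$, and $u=k\varphi+O(e^{-\gamma s})$ is the unique decaying solution for $\Omega'$. Any other background changes $u$ by a negligible function. ∎

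## 5. Proof of Theorem B(ii)

Call a tensor *rapid* if it is $O_\infty(e^{-Ns})$ for every $N$. By interpolation, a tensor is rapid as soon as its $L^2$ norms in the charts are $O(e^{-Ns})$ for every $N$ and each of its derivatives grows at most exponentially.

Suppose the assertion fails. Since $u=O_\infty(1)$, the form $\omega_u-\omega_0$ is then rapid. We will see that in a rotated complex structure $M$ has an elliptic fibration with impossible periods.

**Step 1: rotation.** The curve $D$ is a flat torus. Choose Euclidean coordinates with $\omega_D=dx\wedge dy$ such that the $y$-lines close up, say with length $\ell$. Then $x$ is a map $D\to\mathbb R/(2\pi/\kappa)\mathbb Z$ with connected fibres, for some $\kappa>0$. Here $t=s^2$, and
$$\omega_0=\sqrt2\,(ds\wedge\theta+s\,dx\wedge dy).$$
By $(*)$, a suitable constant multiple $\Theta$ of the holomorphic form $S^{-1}$ equals $(dx+i\,dy)\wedge(\theta-is\,ds)$ up to a negligible error.

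The triple $(\omega_u/\sqrt2,\operatorname{Re}\Theta,\operatorname{Im}\Theta)$ is hyperkähler. Let $J$ be its parallel complex structure with holomorphic symplectic form $\sigma=\omega_u/\sqrt2+i\operatorname{Re}\Theta$. Then
$$\sigma=d\zeta\wedge\alpha+\text{rapid},\qquad\zeta=s+ix,\quad\alpha=\theta-is\,dy.$$
So $J$ differs by a rapid tensor from the complex structure $J_0$ defined by $d\zeta\wedge\alpha$.

The function $p_0=e^{\kappa\zeta}$ is $J_0$-holomorphic. Its fibres $T_\zeta$ are $\hat g$-flat tori of bounded diameter. The form $\alpha$ has period $2\pi$ on the circle. On the other generator, suitably oriented, it has period $i\ell\zeta+\text{const}$; the dependence on $x$ follows from Stokes' theorem and $d\theta=dx\wedge dy$.

**Step 2: a global $J$-holomorphic function.** Let $\chi$ be a cutoff equal to $1$ near infinity. The form $\xi=\bar\partial_J(\chi p_0)$ is rapid, hence in $L^2$.

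Its component orthogonal to the $L^2$ closure of $\bar\partial_JC_c^\infty$ is an $L^2$ harmonic $(0,1)$-form. Since $M$ is complete and Ricci-flat, this component is parallel by Bochner's formula. It vanishes because the volume is infinite.

Thus $\xi=\lim\bar\partial_Jv_i$ with $v_i\in C_c^\infty$. For compactly supported functions, $\int|df|^2=2\int|\bar\partial_Jf|^2$. Hence $dv_i$ converges in $L^2$ to some $dv$, with $\bar\partial_Jv=\xi$.

The energy of $v$ on the end is comparable to $\int\big\||dv|_{\hat g}\big\|_s^2\,ds$. So (4) and interior estimates give $dv=O_\infty(1)$. Therefore
$$p=\chi p_0-v=e^{\kappa\zeta}+O_\infty(s)$$
is a proper $J$-holomorphic map $M\to\mathbb C$, and is a submersion near infinity. Its critical values form a compact analytic subset of $\mathbb C$, hence a finite set $Z$.

**Step 3: the periods near infinity.** Let $P(\zeta)$ be the mean of $p$ over $T_\zeta$. Then $P=e^{\kappa\zeta}+O_\infty(s)$, so the values of $P$ cover a neighbourhood of infinity.

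The form $\bar\partial_{J_0}p$ is rapid, and the restriction of $p$ to $T_\zeta$ satisfies $\int|dp|^2=2\int|\bar\partial p|^2$. By the Poincaré inequality on $T_\zeta$ and interpolation, $p-P$ is rapid. Consequently
$$dp=P_\zeta\,d\zeta+\text{rapid},\qquad P_\zeta=\kappa e^{\kappa\zeta}(1+o(1)).$$
By the implicit function theorem, $p^{-1}(P(\zeta))$ is a graph over $T_\zeta$ whose $C^1$ norm is $O(e^{-Ns})$ for all $N$. So all fibres over $\mathbb C\setminus Z$ are tori.

Let $\pi_0,\pi_1$ be the periods of the holomorphic one-form $\sigma/dp$ on the fibres, taken over the two cycles of Step 1. Put $\tau=\pi_1/\pi_0$. These are multivalued holomorphic functions on $\mathbb C\setminus Z$, with $\operatorname{Im}\tau>0$ and monodromy in $SL_2(\mathbb Z)$.

On the fibres near infinity, $\sigma/dp=\alpha/P_\zeta+\text{rapid}$. So, for $x$ in any bounded interval,
$$\pi_0(P)\,P_\zeta=2\pi+\text{rapid},\qquad\tau(P)=\frac{i\ell}{2\pi}\zeta+\text{const}+\text{rapid}.$$
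Here the derivatives of the errors are controlled by Cauchy's estimates and interpolation. Differentiate the second identity and divide by the first. This gives
$$\tau'/\pi_0=c+O(|p|^{-N})\quad\text{for all }N,\qquad c=\frac{i\ell}{4\pi^2}\ne0.$$
The monodromy at infinity fixes $\pi_0$ and adds an integer to $\tau$. So $\tau'/\pi_0$ is single-valued and holomorphic near infinity, and its Laurent series shows that
$$\tau'=c\,\pi_0 .$$
In particular, $\tau$ is not constant.

**Step 4: the contradiction.** The Wronskian $\pi_0\pi_1'-\pi_1\pi_0'=\pi_0^2\tau'$ is invariant under $SL_2(\mathbb Z)$, so it is single-valued on $\mathbb C\setminus Z$. By analytic continuation it equals $c\pi_0^3$.

Suppose a monodromy sends $\pi_0$ to $A\pi_0+B\pi_1$, with $A,B\in\mathbb Z$. Then $(A+B\tau)^3\equiv1$. Since $\tau$ is not constant, $B=0$ and $A=1$. So every monodromy just adds an integer to $\tau$.

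Hence $e^{2\pi i\tau}$ is a bounded single-valued holomorphic function on $\mathbb C\setminus Z$. By Liouville's theorem it is constant, which is a contradiction. ∎

## 6. Proof of Theorem C

Write $v\in\mathcal O^m$ if $v=O_\infty(\|S\|^\beta)$ for all $\beta<m$. These classes are preserved by differentiation, by Fourier projections and by multiplication by powers of $t$.

Let $\Pi$ be the projection onto frequencies $|\nu|>m$. We show that $v=\Pi u$ lies in $\mathcal O^{m+1}$, by induction on $m\ge0$. By the induction hypothesis and the boundedness of $u_0$, we have $u_\nu\in\mathcal O^{|\nu|}$ for $|\nu|\le m$.

**Step 1: the equation for $v$.** Express $\mathcal N$ using the rotation-invariant fields $\partial_z$, $w\partial_w$ on the line bundle, and their conjugates. By $(*)$, its coefficients are finite sums of powers of $t$ times smooth functions on the disc bundle.

By Taylor's theorem, each coefficient is a sum of modes of frequency $|\nu|\le m$ lying in $\mathcal O^{|\nu|}$, plus an element of $\mathcal O^{m+1}$. The function $u-v$ is also a sum of such modes. A product of modes with frequencies $\nu_i$ has frequency $\sum\nu_i$ and lies in $\mathcal O^{\sum|\nu_i|}$. Hence $h:=\Pi\mathcal N(u-v)$ lies in $\mathcal O^{m+1}$.

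By Theorem A, both $u$ and $v$ are $O_\infty(e^{-\mu s})$. So $\mathcal N(u)-\mathcal N(u-v)=Qv$, where $Q$ is a linear second-order operator with coefficients $O_\infty(e^{-\mu s})$. Thus
$$\mathcal Lv=\Pi Qv+h. \tag{9}$$

**Step 2: absorbing $Qv$.** The metric $s^2\hat g$ has bounded geometry, and $s^{-2}\mathcal L$ is uniformly elliptic for it. Let $[v]_j(T)$ be the $C^{j,1/2}$ norm for this metric on $\{|t-T|\le1\}$. The projection $\Pi$ is uniformly bounded in these norms. The level sets have volume $\asymp s^{2n-2}$, so the Schauder estimates give
$$[v]_{j+2}(T)\le C\sup_{|t-T|\le2}\big([s^{-2}\mathcal Lv]_j(t)+s^n\|v\|_s\big). \tag{10}$$

Fix $j$, an exponent $0<\beta<m+1$, and a large $T_0$. For $\eta>0$ put
$$b=e^{-\beta t/2}+\eta,\qquad\Lambda=\sup_{t\ge T_0}\frac{[v]_{j+2}(t)}{b(t)}<\infty,\qquad\delta=\sup_{t\ge T_0}s^ne^{-\mu s}.$$
Below, $C$ is independent of $\eta$ and $T_0$, while $C_0$ may depend on $T_0$ but not on $\eta$. The weight $b$ varies by a bounded factor on $t$-intervals of bounded length.

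By (9), for $t\geq T_0$,
$$[s^{-2}\mathcal Lv]_j\le C(1+\delta\Lambda)\,s^{-n}b.$$
Lemma 1 applies to $v$ with $q=(m+1)^2n^2s^2/4$. Since $e^{-\beta t/2}=e^{-\beta ns^2/4}$ and $\beta<m+1$, for large $s$ we have
$$(q-\mathcal D)(s^{-n}b)\ge C^{-1}s^{2-n}b.$$
Using a multiple of $s^{-n}b$ as the barrier, we get $s^n\|v\|_s\le(C_0+C\delta\Lambda)\,b$.

Now (10), together with the trivial bound on $[T_0,T_0+2]$, gives $\Lambda\le C_0+C\delta\Lambda$. Choose $T_0$ so that $C\delta\le\frac12$, and let $\eta\to0$. This gives $[v]_{j+2}=O(\|S\|^\beta)$. Since $j$ and $\beta$ were arbitrary, $v\in\mathcal O^{m+1}$.

**Step 3: the metrics.** Given $\varepsilon>0$, take $m=\lfloor\varepsilon\rfloor$ and put
$$u_\varepsilon=\chi_R\,\Pi u,\qquad\omega_\varepsilon=\omega_u-dd^cu_\varepsilon,\qquad f_\varepsilon=\log(dV/\omega_\varepsilon^n).$$
For large $R$, the form $\omega_\varepsilon$ is a complete Kähler form with the stated potential near $D$. By construction,
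$$\operatorname{Ric}\omega_\varepsilon-\Omega=dd^cf_\varepsilon,\qquad(\omega_\varepsilon+dd^cu_\varepsilon)^n=e^{f_\varepsilon}\omega_\varepsilon^n.$$
Both $f_\varepsilon$ and $u_\varepsilon$ lie in $\mathcal O^{m+1}$, and $m+1>\varepsilon$. So all derivatives of $f_\varepsilon$ are $O(\|S\|^\varepsilon)$, and $u_\varepsilon$ satisfies (3).

Finally, $s_0^{-2/n}\omega_\varepsilon$ is uniformly positive and has bounded derivatives in the charts. Rescaling gives $|\nabla^j\operatorname{Rm}|=O(t^{-(j+2)/(2n)})$, which is the curvature estimate of [S, Theorem 1.1]. ∎
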